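# Distributing a secret key with two noisy devices

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two parties each hold one untrusted device with memory, and their adversary is restricted only by the no-signalling principle. It has been open whether they can agree on a secret key when the devices are noisy. We show that they can. If each use of the devices is replaced by white noise with probability at most $2\times10^{-6}$, they can generate a key bit with arbitrarily small errors, by measuring entangled pairs of large enough dimension. With qubits, error $\varepsilon$ is attainable at noise of order $1/\log^2(1/\varepsilon)$, where the known two-device protocol needs noise of order $\varepsilon^3$. The secrecy error alone can be made arbitrarily small with qubits at a fixed noise level. The proof replaces the set of all attacks by a single certificate, built recursively from adapted deviations in the parties' inputs.

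## 1 Introduction

A device that is used many times can remember what it has done. Can two such devices, supplied by an adversary, be trusted to produce a secret? When the adversary obeys quantum mechanics, the answer is yes, even with noise (Vazirani and Vidick [2014]). This paper concerns an adversary who is only forbidden to signal.

The model is as follows. In each round, Alice and Bob give their devices an input and receive an output. Neither device can signal to the other, or to its own past. An eavesdropper, Eve, holds a third device and hears all public discussion. When the devices are honest, the rounds are independent, and in each of them the outputs are replaced by random symbols with probability $\eta$.

Barrett, Colbeck, and Kent [2012] gave a secure protocol in this model, but the noise it tolerates vanishes polynomially with its error. They asked whether two devices allow reasonable noise tolerance. The attacks of Arnon-Friedman and Ta-Shma [2012] and Salwey and Wolf [2016] on privacy amplification suggested that they do not. Our answer is positive. Two examples convey the construction.

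**Example 1.** Alice and Bob measure a pair of qubits, choosing from a chain of nearby bases that starts at the standard basis and ends at the same basis with its labels exchanged. Call a link of the chain *broken* if the outputs for its two bases differ. For every no-signalling device, the bias of Alice's output in the standard basis is a signed sum of probabilities of broken links. Honest devices rarely break a link, so Eve can induce only a small bias. With noise, however, this bias stays away from zero.

**Example 2.** Imagine a *handshake*: a block of rounds after which each party who took part accepts with a probability depending on her own data. Suppose that the probability that both accept is the same for every device, and that a party who takes part alone almost never accepts. Offer two handshakes, and let each party privately pick one. If both accept, then they almost surely picked the same one. The two choices are equally likely whatever the devices do, so the choice is a secret key.

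We do not have such a handshake, but Example 1 suggests how to repair an imperfect one. Its dependence on the devices is a signed sum of rare events, and we can cancel each term with a *correction*. The parties privately try the inputs of a link, accept if it is broken, and flip their key if the term calls for a negative sign. To confirm that they are making the same correction, they need another handshake. But corrections are rare, so the imperfection of this second handshake enters with a small weight. This permits a recursion.

The way we control the recursion has a parallel in de Oliveira and Lamba [2025]. They show that a claim about *all* sequential information structures can be established by *one* deviation rule, checked path by path. Adaptedness makes the rule valid whatever the information. Here the unknown adapted process is the pair of devices, and the deviations concern the inputs. We prove secrecy against all devices by exhibiting one certificate, which can be multiplied by any function of the past. The certificate also supplies the statistical test that the protocol runs.

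Theorem 1 states the result, and Section 6 draws its consequences. The protocol produces one bit and is extremely inefficient. At a fixed noise level, making *all* its errors vanish requires the dimension to grow. With both noise and dimension fixed, we show only that the secrecy error vanishes.

## 2 Model and definitions

### 2.1 Notation

Both devices have a finite input set $X$ and output set $\{0,\dots,d-1\}$. Over $n$ rounds, Alice's *view* is her sequence of inputs and outputs $(x,a)$, and Bob's is $(y,b)$. We write $a^i=(a_1,\dots,a_i)$. A *block* is an interval of rounds.

A *box* is a conditional distribution $\omega(a,b|x,y)$. We always draw the inputs independently and uniformly, and write $\mathbb E_\omega$ for the resulting expectation. The same notation denotes the corresponding weighted sum when $\omega$ is any nonnegative array.

### 2.2 The model

**Definition 1.** *A box is* **time-ordered no-signalling (TONS)** *if, for all $0\le i,j\le n$, the marginal distribution of $(a^i,b^j)$ depends on the inputs only through $(x^i,y^j)$.*

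An *attack* is a conditional distribution $\omega(a,b,e|x,y,z)$, where $z$ and $e$ are Eve's input and output. For each $(z,e)$, the array $\omega(\cdot,\cdot,e|\cdot,\cdot,z)$ must be a nonnegative multiple of a TONS box, and its sum over $e$ must not depend on $z$. This is the model of Salwey and Wolf [2016]. We do not assume that the box seen by Alice and Bob is the honest one.

In a *protocol*, Alice and Bob use their devices, private randomness, and an authenticated public channel. They either abort or output bits $K_A,K_B\in\{-1,1\}$. Eve may choose $z$ after seeing the transcript $\tau$.

**Definition 2.** *The* **secrecy error** *of a protocol is the supremum over attacks of*
$$\frac12\sum_{\tau\text{ not aborting}}\ \max_z\sum_e\big|\Pr(K_A=1,\tau,e\,|\,z)-\Pr(K_A=-1,\tau,e\,|\,z)\big|.$$
*Its* **correctness error** *is the supremum over attacks of the probability that it does not abort and $K_A\ne K_B$.*

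The honest devices depend on integers $d\ge2$ and $N\ge1$ and on a noise level $\eta$. In each round they share a fresh state $d^{-1/2}\sum_j|j\rangle|j\rangle$, and they have the following inputs.

- The input $*$ measures in the standard basis.
- The input $(c,t)$, for $1\le c\le d-1$ and $1\le t\le 2N-1$, measures in the basis obtained by rotating the plane of $|0\rangle,|c\rangle$ through the angle $\pi t/4N$. Its output $0$ corresponds to $\cos(\pi t/4N)|0\rangle+\sin(\pi t/4N)|c\rangle$.

With probability $\eta$, independently across rounds, both outputs are replaced by independent uniform symbols. We write $P$ for this box on any number of rounds, and $\mathbb E$ for $\mathbb E_P$. The noise acts on every use, and the honest devices perform no internal error correction.

## 3 Certificates and the static problem

### 3.1 Null functions

Fix a round $k$. Let $h$ be a function of Bob's whole view and of Alice's view *before* round $k$. Let $\chi(x_k,\dots,x_n)$ have mean zero under uniform inputs. Up to scale, $\chi$ is the difference between two ways of choosing Alice's remaining inputs. Thus $h\chi$ measures the gain from deviating at round $k$, for a payoff that ignores what her device says from then on.

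**Definition 3.** *A function of the two views is* **null** *if it is a sum of such products $h\chi$ and of their counterparts with Alice and Bob exchanged. We write $\Phi\equiv\Psi$ if $\Phi-\Psi$ is null. A* **certificate** *for $\Phi$ is a null function $H$, and its cost is $\mathbb E|\Phi-H|$. The least cost is denoted $\|\Phi\|$.*

The minimum is attained, since it is the value of a linear program. Clearly $\|\cdot\|$ is a seminorm and $\|\Phi\|\le\mathbb E|\Phi|$.

**Lemma 1.**

1. *A nonnegative array $\omega$ is a multiple of a TONS box if and only if $\mathbb E_\omega H=0$ for every null $H$.*
2. *Let $g$ be a function of both views in the rounds preceding a block. If $H$ is null on that block, then $gH$ is null. Consequently, for every function $\Phi$ of that block,*
$$\|g\Phi\|\le\mathbb E|g|\cdot\|\Phi\|.\tag{1}$$

*Proof.* The equations $\mathbb E_\omega[h\chi]=0$ for round $k$ say that $\sum_{a_k,\dots,a_n}\omega(a,b|x,y)$ does not depend on $x_k,\dots,x_n$. These equations and their counterparts for Bob are equivalent to the conditions of Definition 1. The case $k=1$ makes the total mass independent of the inputs.

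For part 2, absorb $g$ into $h$. Honest rounds are independent, so $\mathbb E|g\Phi-gH|=\mathbb E|g|\,\mathbb E|\Phi-H|$. □

Part 2 is where adaptedness matters: $g$ may depend on anything earlier, but on nothing later. The next result, the counterpart of Theorem 1 of de Oliveira and Lamba [2025], shows that nothing is lost by looking for a single certificate.

**Proposition 1.** *$\|\Phi\|$ is the maximum of $p_+\mathbb E_{\omega_+}\Phi-p_-\mathbb E_{\omega_-}\Phi$ over all ways of writing $P$ as a mixture $p_+\omega_++p_-\omega_-$ of TONS boxes.*

*Proof.* Subtracting a null $H$ from $\Phi$ leaves the objective unchanged, so the objective is at most $\mathbb E|\Phi-H|$. Conversely, linear programming duality gives a function $g$ with $|g|\le1$, $\mathbb E[gH]=0$ for every null $H$, and $\mathbb E[g\Phi]=\|\Phi\|$. By Lemma 1, the arrays $(1\pm g)P/2$ are multiples of TONS boxes. They attain the bound. □

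### 3.2 One round

We now make Example 1 precise in every dimension.

**Lemma 2.** *Suppose $\eta\le N^{-2}$, and let $J=1+4N(d-1)$. For $0\le i\le J$, there are nonnegative functions $f_i$ of Alice's view and $g_i$ of Bob's view in one round, and signs $\sigma_i$ with $\sigma_0=1$, such that:*

1. $\sum_{i=0}^J\sigma_if_ig_i\equiv1$;
2. $\mathbb E[f_0g_0]\le1$ *and* $\sum_{i\ge1}\mathbb E[f_ig_i]\le8/N$;
3. $\mathbb Ef_0=\mathbb Eg_0=d^{-1/2}$, *and* $\mathbb Ef_i,\mathbb Eg_i\le1$ *for* $i\ge1$;
4. $\mathbb E\big[(\sum_if_i)(\sum_ig_i)\big]\le16N^2d^3$.

*Proof.* For one party, an input $x_0$ and an output $a_0$, let $I$ be $|X|$ times the indicator that the input is $x_0$ and the output is $a_0$. Let $\bar I$ be $|X|$ times the indicator that the input is $x_0$ and the output is not $a_0$. Then $I+\bar I-1$ is a mean-zero function of that party's input. Hence, if $I$ and $I'$ belong to different parties,
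$$I\equiv II'+I\bar I'\qquad\text{and}\qquad I-I'\equiv I\bar I'-\bar II'.\tag{2}$$

Let $I^A_j$ and $I^B_j$ be the two parties' functions for input $*$ and output $j$. For each $c$, put $I_{c,0}=I^A_0$ and $I_{c,2N}=I^A_c$. For $0<t<2N$, let $I_{c,t}$ be the function for input $(c,t)$ and output $0$. It belongs to Alice if $t$ is even and to Bob if $t$ is odd.

Apply the second relation in (2) to consecutive members of each chain, and sum over $c$ and $t$. Since $\sum_jI_j^A\equiv1$, we get
$$dI^A_0-1\equiv\sum_{c=1}^{d-1}(I_0^A-I_c^A)\equiv\sum_{c=1}^{d-1}\sum_{t=0}^{2N-1}\big(I_{c,t}\bar I_{c,t+1}-\bar I_{c,t}I_{c,t+1}\big).$$
The first relation in (2) then gives
$$1\equiv(\sqrt d\,I_0^A)(\sqrt d\,I_0^B)+(dI_0^A)\bar I_0^B-\sum_{c,t}I_{c,t}\bar I_{c,t+1}+\sum_{c,t}\bar I_{c,t}I_{c,t+1}.$$
The first product is $f_0g_0$, and the other $J$ products define the remaining $f_i,g_i,\sigma_i$. This proves part 1.

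Honest outputs have uniform marginals, which gives part 3. If $I$ and $I'$ correspond to real unit vectors at angle $\phi$, then
$$\mathbb E[II']=\frac{(1-\eta)\cos^2\phi}{d}+\frac{\eta}{d^2},\qquad \mathbb E[I\bar I']=\frac1d-\mathbb E[II']\le\frac{\phi^2+\eta}{d}.$$
Thus $\mathbb E[f_0g_0]\le1$, and
$$\sum_{i\ge1}\mathbb E[f_ig_i]\le\eta+4N\Big(\frac{\pi^2}{16N^2}+\eta\Big)\le\frac8N.$$
Finally, $\mathbb E[f_ig_j]\le\sqrt d\,\mathbb Ef_i\le d$ for all $i,j$, and $J+1\le4Nd$. This gives part 4. □

## 4 Acceptance rules and handshakes

**Definition 4.** *A* **rule** *on a block is a quadruple $G=(u,U,v,V)$. Here $u,U$ are functions of Alice's view with $|U|\le u$, and $v,V$ are functions of Bob's view with $|V|\le v$.*

To execute a rule, take $B>0$ with $u,v\le B$. Alice accepts with key $\pm1$ with probability $(u\pm U)/2B$, and otherwise rejects. Bob independently does the same with $v,V$. Given the views, and up to the common factor $B^{-2}$:

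- $uv$ is the probability that both accept;
- $Uv$ is the expectation of $K_A$ times the indicator that both accept;
- $(uv-UV)/2$ is the probability that both accept and their keys differ.

Accordingly, define the *mass*, *solo weight*, and *disagreement* of a rule by
$$\mu(G)=\mathbb E[uv],\qquad\lambda(G)=\max\{\mathbb Eu,\mathbb Ev\},\qquad\delta(G)=\mathbb E[uv-UV].$$

For a key, we want $\|Uv\|$ and $\delta$ to be small relative to $\mu$. For a handshake, we want $\lambda$ and $\delta$ to be small, along with
$$\operatorname{err}(G)=\|Uv-1\|.$$
Unlike in Example 2, only the *signed* weight $Uv$ is asked to be insensitive to the devices. This is what allows negative corrections.

Rules on the same rounds can be added componentwise. Adding rules amounts to letting each party privately choose which one to follow. Rules on successive blocks can be multiplied componentwise. We write $G^r$ for the product of $r$ copies of $G$ on successive blocks.

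**Lemma 3.** *If $\mu(G)\le M$ and $M\ge1$, then*
$$\mu(G^r)\le M^r,\qquad\lambda(G^r)\le\lambda(G)^r,$$
$$\delta(G^r)\le rM^{r-1}\delta(G),\qquad\operatorname{err}(G^r)\le rM^{r-1}\operatorname{err}(G).$$

*Proof.* The first two bounds follow from independence. For the other two, index the copies in time order and write
$$\prod_ju_jv_j-\prod_jU_jV_j=\sum_j\Big(\prod_{l<j}U_lV_l\Big)(u_jv_j-U_jV_j)\prod_{l>j}u_lv_l,$$
$$\prod_jU_jv_j-1=\sum_j\Big(\prod_{l<j}U_lv_l\Big)(U_jv_j-1).$$
Take expectations in the first identity, and apply (1) to the second. □

## 5 The main result

**Theorem 1.** *Let $m\ge1$ and $d\ge2$ be integers, let $N=40m$, and suppose $\eta\le N^{-2}$. Put*
$$\zeta=10^4\,m^{3/2}\,d^{\,2-m/8}.$$
*For every $\varepsilon>0$ there is a protocol, using one device for each party, such that:*

1. *its secrecy error is at most $\varepsilon$;*
2. *its correctness error is at most $\zeta$; and*
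3. *with honest devices, it aborts with probability at most $\zeta$.*

The proof has three ingredients. A *correction lemma* turns an identity such as that of Lemma 2 into a rule. A recursion then produces arbitrarily accurate handshakes. Finally, a *testing lemma* turns a rule and its certificate into a protocol.

### 5.1 Correction lemma

Suppose that $\sum_iU_iv_i\equiv c$ for a list of rules $G_i=(u_i,U_i,v_i,V_i)$. Simply adding the rules would create cross terms $U_iv_j$, in which the parties follow different members of the list. We suppress these terms by giving each $G_i$ with $i\ge1$ its own later handshake. Cross terms that survive are cancelled by further corrections. The rule $G_0$ gets no handshake, so its mass does not multiply the handshake's error.

**Lemma 4** (Correction lemma). *Let $L\ge1$ and $\beta,\theta>0$, and put $\gamma=100L\beta$. Let $R$ be a rule with $\mu(R)\le2$, $\lambda(R)\le\beta$ and $\operatorname{err}(R)\le\theta$. Let $G_0,\dots,G_J$ be rules on a common block such that $U_iV_i=u_iv_i$ for every $i$ and $\sum_{i=0}^JU_iv_i\equiv c$ for a constant $c$. Put $\rho=\sum_{i\ge1}\mu(G_i)$, and suppose that*
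$$J\le L,\qquad\lambda(G_i)\le1\ \ (i\ge1),\qquad\mathbb E\Big[\Big(\sum_{i=0}^Ju_i\Big)\Big(\sum_{i=0}^Jv_i\Big)\Big]\le L,$$
$$\mu(G_0)+2\rho\le4,\qquad\lambda(G_0)+\gamma\le1.$$
*Then there is a rule $G=(u,U,v,V)$, on finitely many rounds, with*
$$\rho\,\mu(R)\le\mu(G)\le\mu(G_0)+2\rho+\gamma,\qquad\lambda(G)\le\lambda(G_0)+\gamma,$$
$$\delta(G)\le\rho\,\delta(R)+\gamma,\qquad\|Uv-c\|\le(\rho+\gamma)\theta.$$

The proof is in the appendix. The last bound has no additive term, which is why the secrecy error can be driven to zero.

### 5.2 Improving a handshake

If $\zeta\ge1$, the protocol that always aborts proves Theorem 1. Assume from now on that $\zeta<1$, and set
$$\kappa=\frac8N=\frac1{5m},\qquad L=16N^2d^3,\qquad\beta=d^{-m/4},\qquad\gamma=100L\beta.$$
Substituting gives
$$9m\gamma=2.304\times10^7\,m^3d^{\,3-m/4}\le\frac{\zeta^2}{4d}<\frac1{4d}.\tag{3}$$
Since $d^{-1/4}-d^{-1/2}\ge0.15/d$ for $d\ge2$, it follows that
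$$\gamma\le\kappa,\qquad2m\gamma\le0.1,\qquad d^{-1/2}+\gamma\le d^{-1/4}.\tag{4}$$

**Proposition 2.** *For every $k\ge0$ there is a rule $R_k$ with*
$$\mu(R_k)\le2,\qquad\lambda(R_k)\le\beta,\qquad\delta(R_k)\le4m\gamma,\qquad\operatorname{err}(R_k)\le2^{-k}.$$

*Proof.* Take $R_0=(0,0,0,0)$. Given $R_k$, apply Lemma 4 with $R=R_k$, $\theta=2^{-k}$, $c=1$, and
$$G_i=(f_i,\ \sigma_if_i,\ g_i,\ \sigma_ig_i).$$
Lemma 2 and (4) verify the hypotheses, with $\rho\le\kappa$. We obtain a rule $G$ with
$$\mu(G)\le1+3\kappa,\qquad\lambda(G)\le d^{-1/4},$$
$$\delta(G)\le4m\gamma\kappa+\gamma,\qquad\operatorname{err}(G)\le(\kappa+\gamma)2^{-k}.$$

Let $R_{k+1}=G^m$. Since $(1+3\kappa)^m\le\exp(0.6)<2$, Lemma 3 gives $\mu(R_{k+1})\le2$ and $\lambda(R_{k+1})\le\beta$. Since $2m\kappa=0.4$, it also gives
$$\delta(R_{k+1})\le2m(4m\gamma\kappa+\gamma)=3.6\,m\gamma,$$
$$\operatorname{err}(R_{k+1})\le(0.4+2m\gamma)2^{-k}\le2^{-k-1}.\qquad\square$$

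### 5.3 Testing lemma

The cost of a certificate is computed under honest devices. To handle arbitrary devices, the parties test the certificate many times and stop as soon as they obtain a key.

**Lemma 5** (Testing lemma). *Let $G=(u,U,v,V)$ be a rule with $\mu(G)\ge1$, and let $\varepsilon,\zeta,\xi>0$. There is a protocol with secrecy error at most $\varepsilon$ and correctness error at most $\zeta$, which with honest devices aborts with probability at most*
$$\frac{\|Uv\|}{\varepsilon}+\frac{\delta(G)}{\zeta}+\xi.$$

*Proof.* Let $H$ be a certificate of least cost for $Uv$, and put
$$M=|Uv-H|,\qquad D=uv-UV,\qquad h=\frac{q}{(1-q)B^2}\Big(\frac M\varepsilon+\frac D\zeta\Big),$$
where $B\ge\max\{u,v\}$ on all views and $q\in(0,1)$ is small enough that $h\le1$ on all views. The protocol runs at most $T$ trials, each as follows.

1. The parties run a fresh block of the length of $G$, with private uniform inputs.
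2. Alice publicly declares a *test* with probability $1-q$, and an *attempt* otherwise.
3. In a test, they publish their views of the block and abort with probability $h$.
4. In an attempt, they execute $G$ and announce only whether they accept. If both accept, they output their keys and stop.

If $T$ trials pass without a stop, they abort.

*Security.* Fix an attack. Write $\omega_{z,e}$ for the array $\omega(\cdot,\cdot,e|\cdot,\cdot,z)$, and $\omega$ for its sum over $e$. Let $\pi$ range over the public histories after which a new trial begins, including the empty history. Let $w_\pi\ge0$ be the probability of $\pi$ given the views in the earlier trials. In an expression containing $w_\pi$, the other functions are evaluated on the new trial.

The probability of aborting in a test is $(1-q)\sum_\pi\mathbb E_\omega[w_\pi h]$, and it is at most one. Therefore
$$\frac q{B^2}\sum_\pi\mathbb E_\omega[w_\pi M]\le\varepsilon,\qquad\frac q{B^2}\sum_\pi\mathbb E_\omega[w_\pi D]\le\zeta.\tag{5}$$
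The probability of stopping with different keys is half the left side of the second inequality.

A transcript $\tau$ that does not abort consists of some $\pi$ followed by a successful attempt. By Lemma 1, $w_\pi H$ is null and has mean zero under $\omega_{z,e}$. Hence
$$\big|\Pr(K_A=1,\tau,e|z)-\Pr(K_A=-1,\tau,e|z)\big|=\frac q{B^2}\big|\mathbb E_{\omega_{z,e}}[w_\pi(Uv-H)]\big|\le\frac q{B^2}\mathbb E_{\omega_{z,e}}[w_\pi M].$$
Summing over $e$ bounds the contribution of $\tau$ by $qB^{-2}\mathbb E_\omega[w_\pi M]$, whatever $z$ is. Summing over $\pi$ and using (5) proves secrecy.

*Honest devices.* The trials are now independent. Each yields a key with probability $qB^{-2}\mu(G)$, and aborts in a test with probability $qB^{-2}(\|Uv\|/\varepsilon+\delta(G)/\zeta)$. The probability that an abort comes first is at most the ratio of the second number to the first. Choose $T$ so that the probability of exhausting the trials is at most $\xi$. □

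### 5.4 Proof of Theorem 1

Choose $k\ge1$ with $3\cdot2^{-k}\le\varepsilon\zeta/2$. We carry out Example 2 with the handshake $R_k$. Apply Lemma 4 with $R=R_k$, $\theta=2^{-k}$, $c=0$, and the constant rules
$$G_0=(0,0,0,0),\qquad G_1=(1,1,1,1),\qquad G_2=(1,-1,1,-1).$$
The hypotheses hold with $J=\rho=2$. The resulting rule $G=(u,U,v,V)$ satisfies
$$\|Uv\|\le(2+\gamma)2^{-k}\le\frac{\varepsilon\zeta}2,\qquad\delta(G)\le9m\gamma\le\frac{\zeta^2}8,$$
where the last inequality is (3).

Null functions have honest mean zero, so $\mu(R_k)\ge1-\operatorname{err}(R_k)\ge1/2$. Thus $\mu(G)\ge2\mu(R_k)\ge1$. Lemma 5 with $\xi=\zeta/4$ gives the required secrecy and correctness, and an honest abort probability of at most $\zeta/2+\zeta/8+\zeta/4<\zeta$. □

## 6 Consequences and connections to the literature

### 6.1 Noise tolerance

Call a protocol *$\varepsilon$-good* if its secrecy error, its correctness error, and its honest abort probability are all at most $\varepsilon$.

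**Corollary 1.** *If $\eta\le2\times10^{-6}$, then for every $\varepsilon\in(0,1)$ there is an $\varepsilon$-good two-device protocol. It uses a fixed chain length $N$ and dimension $d=O(\varepsilon^{-8})$.*

*Proof.* Take $m=17$. Then $N^{-2}>2\times10^{-6}$ and $\zeta=O(d^{-1/8})$. □

**Corollary 2.** *There is a constant $C$ such that, for every $\varepsilon\in(0,1/2)$, an $\varepsilon$-good two-device protocol using qubits exists whenever $\eta\le1/(C\log^2(1/\varepsilon))$.*

*Proof.* With $d=2$, some $m=O(\log(1/\varepsilon))$ gives $\zeta\le\varepsilon$. □

The protocol of Barrett, Colbeck, and Kent [2012] also lets its alphabets grow with the desired security. It runs on the order of $\varepsilon^{-3}$ tests and aborts at the first mismatch, so it requires $\eta=O(\varepsilon^3)$. Corollary 1 removes this dependence, and Corollary 2 makes it polylogarithmic without leaving qubits.

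### 6.2 Privacy amplification

**Corollary 3.** *There is a fixed qubit box, with fixed noise $\eta>0$, from which two-device protocols achieve arbitrarily small secrecy error. Their correctness error and honest abort probability are below $10^{-10}$.*

*Proof.* Take $d=2$, $m=500$ and $\eta=N^{-2}$. □

Thus privacy can be amplified without limit against a time-ordered adversary, when the parties may interact and keep their inputs private.

The known attacks concern a different procedure, in which Alice applies a public hash function to her outputs. Hänggi, Renner, and Wolf [2013] rule this out when there is no time ordering. With time ordering, Arnon-Friedman and Ta-Shma [2012] show that Eve retains a bias of order $\eta/n$ against every function of $n$ outputs. Salwey and Wolf [2016] obtain a constant bias against majority, adding to the linear functions for which this was known. Our protocol is not of that form: both parties postselect, and the inputs of the successful trial are never revealed. We make no claim about hashing alone.

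### 6.3 Other literature

Key distribution from no-signalling begins with Barrett, Hardy, and Kent [2005]. The noise-tolerant protocols of Masanes [2009] and Hänggi, Renner, and Wolf [2010] require a number of isolated devices that grows with the desired security. Both bound Eve's information by linear inequalities valid for all boxes, and the latter paper obtains these by linear programming duality. Our certificates are time-ordered versions of theirs. Pironio, Masanes, Leverrier, and Acín [2013] treat two noisy devices, but assume that Eve has no long-term memory. Ramanathan, Liu, and Wu [2025] study the entropy of the raw outputs under time ordering, and describe security in that setting as open.

Several ingredients come from earlier work. Lemma 2 is an exact form of the chained Bell argument of Pearle [1970] and Braunstein and Caves [1990], as applied to secrecy by Barrett, Kent, and Pironio [2006] and Colbeck and Renner [2011]. The test-and-stop structure of Lemma 5 is that of Barrett, Colbeck, and Kent [2012]. Two-way postselection in key agreement goes back to Maurer [1993]. Cancelling an error by signed terms resembles the error mitigation of Temme, Bravyi, and Gambetta [2017], and the recursion is in the spirit of von Neumann [1956]. What we add is the signed handshake, its use to coordinate corrections privately, and the resulting recursion.

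## 9 Final remarks

One noisy device for each party suffices to generate a secret key bit against an adversary limited only by no-signalling. As in the dynamic choice problem of de Oliveira and Lamba [2025], the set of all adapted processes never has to be examined directly. A single certificate covers it, and adaptedness lets certificates be composed.

We have not optimized the constants or the number of rounds. As in the earlier two-device protocol, the guarantee assumes that the devices are not used again after the key is produced; see Barrett, Colbeck, and Kent [2013] for what can otherwise go wrong.

The main remaining question is whether the correctness error and the abort probability can also vanish when both the dimension and the noise are fixed. In our construction, cross terms can be cancelled from the bias of the key, but they still contribute to disagreement. Reducing them takes longer handshakes, and the noise limits how long a handshake can be.

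## Appendix: Proof of Lemma 4

The hypotheses imply $\gamma\le1$, and hence $\beta\le1/100$.

**Plans.** A *plan* is a list of rules $(F_0;F_1,\dots,F_r)$ on a common block, with $F_i=(u_i,U_i,v_i,V_i)$. We call $F_0$ the *head* and the others *pending*. The *signal* of the plan is $\sum_{i=0}^rU_iv_i$.

We construct plans at stages $s=0,1,\dots$, starting from $(G_0;G_1,\dots,G_J)$. At stage $s$, let $\mu_s,\lambda_s,\delta_s$ be the parameters of the head, let $\Sigma_s$ be the signal, and put
$$\rho_s=\sum_{i\ge1}\mathbb E[u_iv_i],\qquad T_s=\mathbb E\Big[\Big(\sum_{i\ge0}u_i\Big)\Big(\sum_{i\ge0}v_i\Big)\Big].$$
Initially $\rho_0=\rho$, $T_0\le L$, $\delta_0=0$ and $\Sigma_0\equiv c$.

**One stage.** Given the plan at stage $s$, append $r$ fresh disjoint blocks, each carrying a copy of $R^{s+1}$. By Lemma 3, each copy has mass at most $2^{s+1}$, solo weight at most $\beta^{s+1}$, and error at most $(s+1)2^s\theta$.

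Let $F_0'=F_0$. For $i\ge1$, let $F_i'$ be the product of $F_i$ with the $i$th copy. Write $F'_i=(u'_i,U'_i,v'_i,V'_i)$. The new head is
$$(u,U,v,V)=\sum_{i=0}^rF_i'.$$
The new pending rules are
$$(u_i',\ -U_i',\ v-v_i',\ 0),\qquad i=0,\dots,r.$$
In particular, the plan at stage $s$ has $J+s$ pending rules.

**Recurrences.** The new signal is $Uv-\sum_iU_i'(v-v_i')=\sum_iU_i'v_i'$. It differs from the old one only in that each pending term $U_iv_i$ is multiplied by the signed weight of its later handshake. By (1),
$$\|\Sigma_{s+1}-\Sigma_s\|\le(s+1)2^s\rho_s\theta.\tag{6}$$

The new pending mass is $\rho_{s+1}=\sum_{i\ne j}\mathbb E[u_i'v_j']$. In each such term at least one party takes part in a handshake, and no handshake is shared. Independence of the honest blocks gives
$$\rho_{s+1}\le\beta^{s+1}T_s.\tag{7}$$

In the new pending rules, Alice's weights sum to $u$ and Bob's sum to $rv$, where $r=J+s$. Therefore
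$$T_{s+1}=2(J+s+1)\mu_{s+1}.\tag{8}$$

Splitting $uv$ and $uv-UV$ into diagonal and cross terms gives
$$\mu_{s+1}\le\mu_s+2^{s+1}\rho_s+\rho_{s+1},\tag{9}$$
$$\delta_1\le\rho\,\delta(R)+2\rho_1,\qquad\delta_{s+1}\le\delta_s+2^{s+1}\rho_s+2\rho_{s+1}\quad(s\ge1).\tag{10}$$
The first bound in (10) uses $U_iV_i=u_iv_i$ at stage $0$. The second uses $V_i=0$ for the pending rules at later stages.

Finally, suppose $\lambda_s\le1$. Then each party's pending weights at stage $s$ have total mean at most $L+s$. For $s=0$ this is a hypothesis, and for $s\ge1$ it follows from the sums used in (8). Hence
$$\lambda_{s+1}\le\lambda_s+(L+s)\beta^{s+1}.\tag{11}$$

**Bounds.** We claim that, at every stage,
$$\mu_s\le\mu_0+2\rho+\gamma\le5,\qquad\lambda_s\le\lambda_0+\gamma\le1.$$
This holds at stage $0$. Suppose it holds through stage $s$. By (8) and $T_0\le L$, we have $T_t\le10(L+t)\le10L2^t$ for $t\le s$. By (7),
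$$\rho_t\le10L\,2^{t-1}\beta^t\qquad(1\le t\le s+1).\tag{12}$$
Since $\beta\le1/100$,
$$\sum_{t=1}^{s+1}(t+1)2^{t+1}\rho_t\le10L\sum_{t\ge1}(t+1)(4\beta)^t\le100L\beta=\gamma.\tag{13}$$
Summing (9) and (11) now gives
$$\mu_{s+1}\le\mu_0+2\rho+\sum_{t=1}^{s+1}(2^{t+1}+1)\rho_t\le\mu_0+2\rho+\gamma,$$
$$\lambda_{s+1}\le\lambda_0+L\sum_{t\ge0}2^t\beta^{t+1}\le\lambda_0+\gamma.$$
This proves the claim, so (12) and (13) hold for every $s$. Summing (10) and (6), and using (13), we obtain for every $s\ge1$
$$\delta_s\le\rho\,\delta(R)+\gamma,\qquad\|\Sigma_s-c\|\le(\rho+\gamma/2)\theta.$$

**Stopping.** By (12), $\rho_s\to0$. Choose $s\ge1$ with $\rho_s\le\gamma\theta/2$, and let $G=(u,U,v,V)$ be the head at that stage. Since $\mathbb E|Uv-\Sigma_s|\le\rho_s$, we have $\|Uv-c\|\le(\rho+\gamma)\theta$. The weights of the head only increase from stage to stage, so $\mu(G)\ge\mu_1\ge\rho\,\mu(R)$. The remaining bounds were proved above. □
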